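# The rank of Heegaard Floer homology does not bound hyperbolic volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every g ≥ 3 we construct hyperbolic, strongly quasipositive, fibered knots of genus g whose volumes tend to infinity, while the dimension of their knot Floer homology is constant in every Alexander grading. We obtain closed examples as well. We answer negatively both parts of a question of Baldwin, Hanselman and Sivek on cyclic branched covers. We also find infinitely many hyperbolic, strongly quasipositive, fibered knots with the same full knot Floer complex.

## 1. Introduction

Throughout, HF and HFK denote the hat versions of Heegaard Floer and knot Floer homology over Z/2, and HFK(K, j) is the summand in Alexander grading j.

Lin and Lipnowski asked how the Floer homology of a hyperbolic 3-manifold is related to its volume and other geometric invariants ([LL]; see [AFT, Question 1.6]). We settle a basic form of this problem: *does the dimension of Floer homology bound the volume?*

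### Previous results

Such bounds are known in three settings.

* For hyperbolic alternating knots, dim HFK is the determinant, which is at least exponential in the volume (Stoimenow [Sto]).
* Aougab, Futer and Taylor [AFT, Corollaries 1.7 and 1.8] proved that vol ≤ C_g log dim HFK + C_g for hyperbolic fibered knots of genus g with *strongly irreducible* monodromy, meaning that every essential curve crosses its image. They proved the analogous bound for closed bundles with fiber genus g ≥ 3.
* Let Σ_q(K) be the q-fold cyclic branched cover of K, and let K̃ be the lift of K. Baldwin, Hanselman and Sivek [BHS, Theorem 1.7] proved that only finitely many fibered knots of genus g satisfy

  dim HFK(Σ_q(K), K̃) ≤ Λ^q for infinitely many primes q.  (∗)

  They also proved that the complements of these knots have Gromov norm at most (3π/v₃)(2g−1) log Λ. They asked whether this theorem holds without the fibered hypothesis [BHS, Question 1.8]. As they note, the finiteness statement would imply Gordon's conjecture on descending chains of ribbon concordances.

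In the other direction, Hedden–Watson [HW] and Wang [Wa] obtained infinite families with the same HFK by twisting the band of a band sum. Each family consists of Dehn fillings of a single link, so it has bounded volume. These families contain no prime strongly quasipositive fibered knots [BM]. Misev [Mi2] found infinitely many strongly quasipositive fibered knots with the same Seifert form, but their HFK has unbounded dimension [MS].

### New results

**Theorem A.** For every g ≥ 3 there are hyperbolic, strongly quasipositive, fibered knots K₁, K₂, … ⊂ S³ of genus g such that:

1. vol(S³ ∖ K_n) → ∞;
2. for every j, dim HFK(K_n, j) is independent of n;
3. for every r ∈ Q, dim HF(S³_r(K_n)) is independent of n.

**Corollary B.** There are hyperbolic integer homology spheres with constant dim HF and unbounded volume. For every g ≥ 3, the same holds for closed hyperbolic surface bundles with fiber genus g.

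So if the hypothesis on the monodromy is dropped from the bounds of [AFT], no function can replace the logarithm.

**Theorem C.** There are knots J₁, J₂, … ⊂ S³ of a fixed genus, whose complements have Gromov norm tending to infinity, such that dim HFK(Σ_q(J_n), J̃_n) is independent of n for every q ≥ 1. They all satisfy (∗) with the same Λ. They can be chosen either all of genus one or all hyperbolic.

Thus both parts of [BHS, Question 1.8] have a negative answer, even for hyperbolic knots.

**Theorem D.** For every g ≥ 5 there are infinitely many hyperbolic, strongly quasipositive, fibered knots of genus g with the same Seifert form and with filtered chain homotopy equivalent complexes CFK^∞. In particular, they have the same bigraded HFK.

Hedden and Watson [HW] conjecture that only finitely many knots share the HFK of a given L-space knot. L-space knots are fibered and, up to mirroring, strongly quasipositive. Theorem D shows that these two properties alone do not give finiteness.

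We do not resolve that conjecture or Gordon's. Theorems A and C concern dimensions and make no claim about Maslov gradings.

### Method

We start from the key idea of Misev [Mi1]. He moves a Hopf band by the monodromy of a sub-plumbing. He then compares this motion with the monodromy of the whole surface, and finds that the resulting bands lie in infinitely many orbits.

Our sub-plumbing is a trefoil fiber, and we move a band by words in the monodromies of its two Hopf bands. As in [Mi2], we plumb along the moved arc. Our bands do not move at all in homology, so we make Misev's comparison in the Farey graph instead. There it detects volume, by an argument in the style of [CLM].

The new ingredient is a choice of arc for which each elementary move preserves Floer ranks. It uses pairs of knots each of which is unknotted by surgery on the other. Similar pairs occur in the RBG links of [MP].

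## 2. Mutually trivial pairs

Surgery coefficients on a framed knot are measured from its framing.

**Definition.** Disjoint framed knots u, v in a 3-manifold are *mutually trivial* if, after 0-surgery on either one, the other bounds a disk that induces its framing.

**Lemma 1.** Let u, v be mutually trivial in a closed oriented 3-manifold N. Then

dim HF(N₋₁(u)) = dim HF(N₋₁(v)).

Suppose also that J ⊂ N is a knot with a Seifert surface G disjoint from u ∪ v, and that u, v are mutually trivial in N ∖ J. Then, for every Alexander grading j defined by G,

dim HFK(N₋₁(u), J, j) = dim HFK(N₋₁(v), J, j).

*Proof.* Let H(r, s) denote the relevant group after r-surgery on u and s-surgery on v. The surgery exact triangle ([OS1, §9], and [OS2, Theorem 8.2] for knots) reads

H(−1, s) → H(0, s) → H(∞, s) → H(−1, s).

There is a similar triangle in the second variable. The maps are induced by 2-handles.

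Write f_u: H(0, ∞) → H(∞, ∞) and f_v: H(∞, 0) → H(∞, ∞). Disjoint 2-handles can be attached in either order ([OS3, §4], [Ju, §6]). Hence the compositions

H(0, 0) → H(0, ∞) → H(∞, ∞) and H(0, 0) → H(∞, 0) → H(∞, ∞)  (1)

agree.

After 0-surgery on u, the knot v is a 0-framed unknot in a ball. In the knot case this ball misses J, and the class of G is carried by its complement. So −1-surgery on v changes nothing, and 0-surgery on v adds an S¹ × S² summand. Therefore

dim H(0, −1) = dim H(0, ∞) = ½ dim H(0, 0).

By exactness, H(0, 0) → H(0, ∞) is onto. Symmetrically, H(0, 0) → H(∞, 0) is onto, and dim H(∞, 0) = ½ dim H(0, 0).

Now (1) gives rank f_u = rank f_v. By exactness,

dim H(−1, ∞) = ½ dim H(0, 0) + dim H(∞, ∞) − 2 rank f_u.

The same formula with f_v computes dim H(∞, −1). ∎

## 3. The knots

Write T_x for the positive Dehn twist about x, and i(·,·) for geometric intersection number. Fix k ∈ {2, 4} and g ≥ k + 1. We use k = 4 only for Theorem D.

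The (k, 1)-cable of the right-handed trefoil is fibered and strongly quasipositive [He]. Its fiber is a planar surface with k trefoil fibers attached. These are one-holed tori Y_i, indexed by i ∈ Z/k. Put y_i = ∂Y_i.

Let F be the boundary connected sum of this fiber with the fiber of the positive torus link T(2, 2(g−k)). Then F is a quasipositive fiber surface of genus g − 1 with two boundary components. Its monodromy has a representative ψ with

ψ(Y_i) = Y_{i+1}.

The return map ψ^k acts on H₁(Y₀) as the trefoil monodromy, which has order 6.

Choose an arc e₀ ⊂ F that joins the two boundary components and misses every Y_i. Attach a band to F at the ends of e₀. The result S has genus g and one boundary component. Extend ψ by the identity over the band. For an arc e ⊂ F with the same ends as e₀, let c(e) be the union of e and the core of the band.

Let Ŝ be S with its boundary capped by a disk. Let S₊ and S₋ be obtained from S by replacing Y₁ and Y₋₁, respectively, by a disk. When k = 2, these two surfaces coincide.

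**Lemma 2.** There is an arc e such that c = c(e) has the following properties.

* **(C1)** c is disjoint from Y₁ ∪ Y₋₁.
* **(C2)** In each of S₊ and S₋, c is isotopic to c(e₀).
* **(C3)** In both S and Ŝ, we have i(c, y_i) > 0 for even i. Moreover, every essential curve disjoint from c ∪ Y₀ ∪ Y₁ ∪ Y₋₁ is isotopic to y₁ or y₋₁.

*Proof.* Let X = F ∖ int(Y₁ ∪ Y₋₁). Let N_± be the normal subgroup of Mod(X, ∂X) consisting of the classes that become trivial when y_{±1} is capped by a disk.

Pushing that disk around a filling loop gives a pseudo-Anosov element of N_±, by Kra's theorem [Kr]. In fact N₊ ∩ N₋ contains a pseudo-Anosov element θ. For k = 2 there is nothing more to prove. For k = 4, use normality to choose independent pseudo-Anosov elements of N₊ and N₋. High powers of them freely generate a purely pseudo-Anosov group [FMo, Theorem 1.4]. Take θ to be the commutator of these powers.

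Pseudo-Anosov classes have unbounded orbits in the arc and curve graph [MM1]. Choose e = θ^N(e₀) at distance at least 3 from y₀ in the arc and curve graph of X. Then (C1) and (C2) hold. Also e crosses y_i essentially for even i, and no essential arc or curve of X misses both e and y₀.

For (C3), push the two components of ∂F slightly into F. We get curves δ₁, δ₂, each meeting c once. They cut off a pair of pants from S, and an annulus from Ŝ. Identify X with the part bounded by these curves and y_{±1}.

In minimal position, c ∩ X is isotopic to e. This proves the first assertion. Now let x be a curve as in the second assertion. It cannot cross δ₁ ∪ δ₂ essentially, since x ∩ X would then contain an essential arc missing e and y₀. For the same reason it is not a non-peripheral curve of X. So x is one of δ₁, δ₂, y₁, y₋₁, and the first two meet c. ∎

Fix such an e and c. For h ∈ Mod(Y₀, ∂Y₀), extended by the identity, define

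**K_h = the boundary of F with a positive Hopf band plumbed along h(e).**

Plumbing preserves fiberedness [Sta] and quasipositivity [Ru]. So K_h ⊂ S³ is a strongly quasipositive fibered knot of genus g, with monodromy

φ_h = ψ T_{h(c)}.

The curve h(c) also satisfies (C1)–(C3), since h fixes c(e₀) and preserves each Y_i.

By (C2), c has zero algebraic intersection with every curve in Y₀. Hence h(c) is homologous to c, and all the φ_h act in the same way on H₁(S). This action and the intersection form determine the Seifert form, so all the K_h have the same Seifert form.

## 4. The ranks do not depend on h

For a homeomorphism χ of S fixing ∂S, write the mapping torus of ψχ as

M(χ) = (S × [0,1]) ⊔ (S × [2,3]) / (x,1) ∼ (χ(x),2), (x,3) ∼ (ψ(x),0).

The exterior of K_h is M_h = M(T_{h(c)}). Curves on pages carry the page framing. We use the standard convention that −1-surgery on such a curve inserts a positive Dehn twist at its level.

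Let β be the co-core of the band, placed in the page S × {1/8}. It is disjoint from all the Y_i.

**Lemma 3.** Let a ⊂ int Y₀ be a nonseparating or boundary-parallel curve. Suppose that χ is the identity on Y₁ ∪ Y₋₁, and that χ(a) is isotopic to a in both S₊ and S₋. Then

u = a × {1/2} and v = a × {5/2}

are mutually trivial in M(χ) ∖ β.

*Proof.* Perform 0-surgery on v. Consider the slab

R = S × [1/4, 1] ∪ S × [2, 9/4],

which contains u and misses v. Identify R with S × I by applying χ⁻¹ to the second part. The two pieces lying over Y₁ join up to form Y₁ × I. The curve v′ = a × {9/4} becomes χ⁻¹(a) on the top of the slab.

The annulus (a × [5/2, 3]) ∪ (ψ(a) × [0, 1/4]) runs from v to the bottom of R. A meridian disk of the surgery torus caps it off to a disk Δ. This disk meets R only in its boundary ψ(a) × {1/4}, which lies in the bottom copy of Y₁.

Compressing Y₁ along Δ produces a disk bounded by y₁. Hence the core of the annulus y₁ × I bounds a properly embedded disk in the union of Y₁ × I and a neighborhood of Δ. Thicken this disk and attach it to (S ∖ int Y₁) × I. We obtain an embedded copy of S₊ × I.

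In this product, u and v′ are level curves whose projections are isotopic. So they cobound an annulus inducing their page framings.

Finally, v′ bounds a disk inducing its page framing. This disk consists of a × [9/4, 5/2] and another meridian disk of the surgery torus, and its interior misses S₊ × I. Adding it to the annulus gives the required disk for u.

For 0-surgery on u, reverse the direction. Use the slab S × [3/4, 1] ∪ S × [2, 11/4] and the annulus

(ψ⁻¹(a) × [11/4, 3]) ∪ (a × [0, 1/2]).

This annulus ends in Y₋₁ on the top of the slab. As before, we obtain an embedded S₋ × I. In it, v is parallel to a × {3/4}, which bounds a disk outside the product.

At level 1/8, both constructions stay inside the Y_i. So they miss β. ∎

Let E_h be M_h with an open neighborhood of β removed. The manifolds M_h agree outside the levels between 1/4 and 11/4, and they agree near their boundaries. This identifies all the surfaces ∂E_h. It also identifies the meridians and longitudes of all the K_h.

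**Proposition 4.** The following numbers are independent of h.

1. dim HFK(K_h, j).
2. dim HF(W ∪ E_h), for any fixed compact oriented W glued to E_h to form a closed manifold.
3. dim HFK(W ∪ E_h, J, j), for any such W and any fixed knot J with a Seifert surface in W.

*Proof.* Twists about nonseparating curves a generate Mod(Y₀, ∂Y₀). So it suffices to compare h with T_a h.

Put χ = T_{h(c)} T_a⁻¹. By (C1), χ is the identity on Y_{±1}. By (C2), in S_± it is isotopic to T_{c(e₀)} T_a⁻¹, which fixes a. So Lemma 3 applies.

Now −1-surgery on u replaces χ by

χ T_a = T_{h(c)},

and −1-surgery on v replaces χ by

T_a χ = T_{T_a h(c)}.

The results are M_h and M_{T_a h}, compatibly with the boundary identifications.

For (2) and (3), apply Lemma 1 after removing the neighborhood of β and gluing in W. For (1), apply it to the binding of the open book with monodromy ψχ, taking G to be a page that misses u and v. ∎

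## 5. The geometry does depend on h

We work in Ŝ, or in S with its boundary regarded as a puncture. For an essential subsurface Z, let π_Z denote subsurface projection. A curve *cuts* Z if its projection is nonempty. Put d_Z(x, x′) = diam(π_Z(x) ∪ π_Z(x′)).

We use three standard facts. Their constants depend only on g.

**(P1)** There is a constant B with the following properties [MM2, Be]. First, d_Z(x, x′) ≤ B for disjoint or equal curves cutting Z. Second, if ∂Z crosses ∂Z′ and x cuts both Z and Z′, then

d_Z(x, ∂Z′) > B implies d_{Z′}(x, ∂Z) ≤ B.

**(P2)** There are t, A > 0 such that, for any markings μ, ν, the sum of all the d_Z(μ, ν) that exceed t is at most A·d(μ, ν) + A. Here d is distance in the marking graph. The same holds in the pants graph, summing over non-annular Z [MM2, Theorem 6.12 and §8].

Let ℓ(φ) and ℓ_P(φ) be the stable translation lengths of φ in the marking graph and the pants graph.

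**(P3)** If φ is pseudo-Anosov on Ŝ, its mapping torus has volume at least a positive constant times ℓ_P(φ) [Br].

**Lemma 5.** Let Z_j, for j ∈ Z, be one-holed tori with boundaries z_j, or annuli with cores z_j. Suppose that, for every j:

* z_j crosses z_{j+1};
* φ^{−k}(Z_j) = Z_{j+k/2};
* d_{Z_j}(z_{j−1}, z_{j+1}) ≥ D, where D > 2B + 2t.

Then no φ-periodic curve cuts any Z_j, and ℓ(φ) ≥ (D − 2B)/(2A). In the case of tori, the same bound holds for ℓ_P(φ).

*Proof.* We first show that, for p < j,

z_p crosses z_j and d_{Z_j}(z_p, z_{j−1}) ≤ B.  (2)

This holds for j = p + 1. If it holds for j, then d_{Z_j}(z_p, z_{j+1}) ≥ D − B > B. By (P1), z_p crosses z_{j+1} and d_{Z_{j+1}}(z_p, z_j) ≤ B. This proves (2).

The same holds with the order of the indices reversed. So the Z_j are distinct, and

d_{Z_j}(z_p, z_q) ≥ D − 2B whenever p < j < q.

Take a marking or pants decomposition μ containing z₀. Then φ^{−kN}(μ) contains z_{kN/2}. By (P2),

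(kN/2 − 1)(D − 2B) ≤ A·d(μ, φ^{−kN}(μ)) + A.

Letting N → ∞ gives the length bounds.

Now suppose that a periodic curve x cuts some Z_j, say Z₀. Choose a positive multiple r of k with φ^r(x) = x. One of d_{Z₀}(x, z₋₁) and d_{Z₀}(x, z₁) is at least D/2. By symmetry, assume the first is.

Apply powers of φ^{−r} and use (2). For every positive multiple j of r/2, we get

d_{Z_j}(x, z₀) ≥ D/2 − B > t.

This contradicts the finiteness of the sum in (P2), for markings containing x and z₀. ∎

Let a, b ⊂ Y₀ be the cores of the two Hopf bands of the trefoil fiber, and put f = T_a T_b⁻¹. This class acts loxodromically on the Farey graph, which is the curve graph of Y₀.

**Proposition 6.**

1. Let k = 2 and h_n = f^n. For large n, φ_{h_n} is pseudo-Anosov on both S and Ŝ. On Ŝ, ℓ_P(φ_{h_n}) → ∞.
2. Let k = 4 and h_n = T_{y₀}^n f^N, with N fixed and large. Then every φ_{h_n} is pseudo-Anosov on S, and ℓ(φ_{h_n}) → ∞.

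*Proof.* Fix h, and write τ = T_{h(c)} and φ = ψτ. Set

Z_j = φ^{−2j}(Y_{2j}).

Then φ^{−k}(Z_j) = Z_{j+k/2}. Put i = 2j. Since τ is the identity on the odd-indexed tori, φ^{2j} carries (z_{j−1}, z_j, z_{j+1}) to

(ψτψτ(y_{i−2}), y_i, τ⁻¹(y_i)).  (3)

By (C3), y_i and τ⁻¹(y_i) have intersection number i(c, y_i)² > 0. So consecutive curves z_j cross.

*Step 1: projections to the tori.* For even i, put p_i^± = π_{Y_i}(T_c^{±1}(y_i)). These sets do not depend on h.

We have τ^{±1}(y_i) = h T_c^{±1}(y_i). Also, ψτψ restricts to ψ² as a map Y_{i−2} → Y_i. So (3) gives

d_{Z_j}(z_{j−1}, z_{j+1}) = d_{Y_i}(ψ² h p_{i−2}^+, h p_i^−).  (4)

Suppose k = 2 and h = f^n. Put m = ψ²|Y₀. The right side of (4) is

d_{Y₀}(m f^n p₀^+, f^n p₀^−).

Let ξ be the attracting slope of f. The two arguments converge to m(ξ) and ξ in the Gromov boundary of the Farey graph. The matrix of m has order 6, so it has no real eigenvector, and m(ξ) ≠ ξ. Hence (4) tends to infinity.

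Suppose k = 4 and h = T_{y₀}^n f^N. Then h acts as f^N on the curves of Y₀ and trivially on those of Y₂. Exactly one argument in (4) moves. So (4) tends to infinity with N, uniformly in n and j.

In both cases Lemma 5 applies. This proves the assertion about ℓ_P.

*Step 2: φ is pseudo-Anosov.* Otherwise some essential curve x is periodic. By Lemma 5, applied to the iterates of x, the curve x cuts none of

Z₀ = Y₀, Z₁ = τ⁻¹(Y₀), φ(Z₁) = Y₁, φ⁻¹(Z₀) = Y₋₁.

The twist inequality [FM, Proposition 3.4] says that

| i(τ⁻¹(y₀), x) − i(h(c), y₀)·i(h(c), x) | ≤ i(y₀, x).

It forces i(h(c), x) = 0. By (C3), x is y₁ or y₋₁. So z₁ or z₀ is periodic. But z₁ cuts Z₀ and z₀ cuts Z₁, which contradicts Lemma 5.

*Step 3: growth of ℓ when k = 4.* We use the standard twisting coordinate tw_i for curves crossing y_i [MM2, §2.4]. Up to uniformly bounded error, annular distance about y_i is the absolute difference of these coordinates. With the same error, a mapping class taking y_i to y_l changes the coordinate by a constant, which we call its *shift*.

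Below, O(1) means bounded independently of n. Choose the sign of the coordinates so that T_{y₀}^n has shift n + O(1) at y₀. At each other y_i its shift is O(1), because it fixes a curve crossing y_i. Since

τ = T_{y₀}^n T_{f^N(c)} T_{y₀}^{−n},

we obtain

tw₀(τ^{±1}(y₀)) = n + O(1) and tw₂(τ^{±1}(y₂)) = O(1).

The same expression shows that τ has shift O(1) at y₁ and y₃. So ψτψ has shift O(1) from y_{i−2} to y_i, for even i.

Consequently, one of the two outer curves in (3) has coordinate n + O(1), and the other has coordinate O(1). Lemma 5 now applies to the annuli about the z_j, with D = n − O(1). Hence ℓ(φ_{h_n}) → ∞. ∎

## 6. Proofs of Theorem A and Corollary B

Take k = 2 and K_n = K_{f^n}, discarding finitely many initial terms.

By Proposition 6 and Thurston's hyperbolization theorem, S³ ∖ K_n and the genus-g bundle S³₀(K_n) are hyperbolic. By (P3), vol(S³₀(K_n)) → ∞. Dehn filling decreases volume, so vol(S³ ∖ K_n) → ∞.

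Proposition 4 gives both statements about ranks. This proves Theorem A and the part of Corollary B about bundles.

For a hyperbolic knot K ⊂ S³ and |q| ≥ 12, the manifold S³_{p/q}(K) is hyperbolic, with volume at least

(1 − 127/q²)^{3/2} · vol(S³ ∖ K)

[FKP, Theorems 1.1 and 3.4]. So the homology spheres S³_{1/12}(K_n) complete the proof of Corollary B. ∎

## 7. Proof of Theorem C

Keep the knots K_n, and write M_n and E_n for the corresponding manifolds of §4. Then

S³ = V ∪ M_n = H ∪ E_n.

Here V is a solid torus, and H is the union of V with a neighborhood of β. Both are independent of n.

Let J ⊂ H be any knot with a Seifert surface in H, and let J_n be its image in H ∪ E_n. Construct Σ_q(J_n) by cutting along this surface. The cover contains q disjoint copies of E_n. Their complement is independent of n, and it contains J̃_n and a Seifert surface for it.

Apply Proposition 4(3) to one copy at a time. It shows that dim HFK(Σ_q(J_n), J̃_n, j) is independent of n, for all q and j. Since HFK detects genus, the case q = 1 shows that all the J_n have the same genus.

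If J₁ has arc index δ, then dim HFK(Σ_q(J₁), J̃₁) ≤ (δ!)^q by [BS, Lemma 2.1]. So every J_n satisfies (∗) with Λ = δ!. It remains to choose J.

**Genus one.** Take the Whitehead pattern in V. Then J_n has genus one. Gromov norm is additive along incompressible tori [So], so

‖S³ ∖ J_n‖ ≥ vol(S³ ∖ K_n)/v₃ → ∞.

**Hyperbolic knots.** Let β′ ⊂ H be a parallel copy of β in the same page. Join the adjacent ends of β and β′ by two arcs in V, forming a null-homotopic knot in H.

By Myers' theorem [My, Theorem 1.1], we may homotope these two arcs in V, rel endpoints, so that their exterior V′ is irreducible, boundary-irreducible, atoroidal and anannular. Let J be the resulting knot. It is still null-homotopic in H, so it has a Seifert surface in H.

The torus ∂V meets the exterior of J_n in a four-holed torus Q. This surface splits the exterior into V′ and the exterior M′ of β ∪ β′ in M_n. The manifold M′ is irreducible because M_n is. We check three facts.

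*(i) Q is incompressible.* On the V′ side this follows from boundary-irreducibility. A compressing disk in M′ would cut off a ball of M_n containing β or β′. But these arcs are essential in the fiber, so they are not homotopic into ∂M_n.

*(ii) The arcs β and β′ have no local knots in M_n.* A ball containing a local knot would lift to a slab S × I in the infinite cyclic cover. There each lifted arc is boundary-parallel, and a boundary-parallel arc has no local knots.

*(iii) M′ contains no incompressible torus.* Put such a torus in minimal position with the page containing the arcs, cut along those arcs. It must meet this surface, because π₁(S × I) is free. Its pieces in S × I are incompressible annuli.

A piece with both ends on the same side is parallel to an annulus in int S. That annulus misses β ∪ β′, because its boundary does and the arcs end on ∂S. This contradicts minimality. So all the pieces are vertical, and their boundary curves are periodic under the monodromy. The monodromy is pseudo-Anosov, so these curves are parallel to ∂S. Then they cross β, a contradiction.

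Now put an incompressible torus in the exterior of J_n in minimal position with Q. It meets Q, by (iii) and the choice of V′. Its pieces in V′ are boundary-parallel annuli. By minimality, each is parallel to the tube around one of the two arcs. So all the intersection curves are meridians of J_n.

Each piece in M′ therefore caps off to a sphere meeting β ∪ β′ twice. By (ii) and minimality, it too is parallel to a tube. Hence the torus is peripheral.

The exterior of J_n is not Seifert fibered, since Q would then cut it into I-bundles, and V′ is not one. So J_n is hyperbolic.

Finally, let DM′ be the double of M′ along Q, and let DM_n be the double of M_n. The volume of a hyperbolic manifold is at least v₃/2 times the Gromov norm of the manifold obtained by cutting along an incompressible surface and doubling [AST, Theorem 9.1]. Also DM_n is a Dehn filling of DM′. Therefore

vol(S³ ∖ J_n) ≥ (v₃/2)‖DM′‖ ≥ (v₃/2)‖DM_n‖ = vol(S³ ∖ K_n) → ∞. ∎

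## 8. Proof of Theorem D

Take k = 4, and let L_n = K_{h_n}, with h_n as in Proposition 6(2). These knots are hyperbolic. They have the same Seifert form and, by Proposition 4, the same total dimension of HFK. Since ℓ(φ_{h_n}) → ∞, each knot type occurs only finitely often among them.

We show that their Maslov gradings are bounded. For a knot with complex C = CFK^∞, use the usual notation

A_s⁻ = C{i ≤ 0, j ≤ s}, Â_s = A_s⁻ / U A_s⁻, B̂ = C{i = 0}.

*Step 1: surgery on a genus one knot.* Let γ be a knot of genus at most one in an integer homology sphere N. The graded surgery formulas [OS4, §4; OS5, §7.2] take the following form:

* HF(N₀(γ)) is the homology of a cone Â₀ → B̂.
* For n ≥ 1, HF(N_{±1/n}(γ)) is the homology of a cone Â₀^{⊕n} → B̂^{⊕(n∓1)}.

Here H_*(B̂) = HF(N), and the grading shifts of all the summands are universally bounded.

The first formula controls the gradings of H_*(Â₀). The second then gives:

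(†) Every grading occurring in HF(N_{±1/n}(γ)) is within a universal constant of a grading occurring in HF(N) or HF(N₀(γ)).

*Step 2: surgery on L_n.* Put χ = T_{h₀(c)}. The monodromy of L_n is ψ T_{y₀}^n χ T_{y₀}^{−n}. So L_n is obtained from L₀ by 1/n-surgery on u and −1/n-surgery on v, where u and v are the curves of Lemma 3 for a parallel to y₀.

By that lemma, u and v are mutually trivial. They also bound disjoint copies of Y₀. So they have genus at most one, and their page framings are their Seifert framings.

Let N be either S³₁(L₀) or S³₋₁(L₀). By (†), the gradings of HF(N_{1/n}(u)) are bounded independently of n.

The result of 0-surgery on v in N_{1/n}(u) is independent of n, since u is a 0-framed unknot in N₀(v). A second application of (†), now to v, shows that the gradings of HF(S³_{±1}(L_n)) are bounded independently of n.

*Step 3: knot Floer gradings.* The +1-surgery formula [OS4] expresses HF(S³₁(L_n)) as the homology of a cone from ⊕_{|s|≤g+1} Â_s to finitely many copies of B̂. The grading shifts depend only on s, and H_*(B̂) is one-dimensional, in grading zero. So the gradings of H_*(Â_s), for |s| ≤ g + 1, are bounded independently of n.

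A nonzero element of top grading in H_*(A_s⁻) is not in the image of U, so it survives in H_*(Â_s). Thus the gradings of H_*(A_s⁻) are uniformly bounded above.

The same upper bound, up to a constant, follows for the homology of

C{i = 0, j ≤ s} = A_s⁻ / U A_{s+1}⁻.

It then follows for HFK(L_n, s), which is the homology of the quotient of two consecutive such complexes.

Apply the same argument to the mirror of L_n, whose +1-surgery is −S³₋₁(L_n). This gives a uniform lower bound on the gradings of HFK(L_n).

*Step 4: conclusion.* The groups HFK(L_n) have fixed dimension and bounded Alexander and Maslov gradings. So only finitely many bigraded groups occur.

The complex CFK^∞ is filtered homotopy equivalent to a reduced complex whose basis over (Z/2)[U, U⁻¹] is a bigraded basis of HFK. Each matrix entry of its differential is either zero or a power of U determined by the gradings. So only finitely many filtered homotopy types occur.

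One of these types is therefore shared by infinitely many distinct knots L_n. ∎
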